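\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Count Matroids of Group-Labeled Graphs via Detachments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An edge set of a graph is $(k,\ell)$-sparse when none of its nonempty subsets $F$ has more than $k|V(F)|-\ell$ edges. For group-labeled graphs, Ikeshita and Tanigawa proved that this count still defines a matroid after a suitable term depending on the labels is added, provided that the term is capped on near-balanced sets. We give a short proof of their theorem for all $0\leq\ell\leq 2k-1$, including the rank formula. The point is that the capped count of an edge set is the minimum of the uncapped count over its connected detachments. The meet and the join of two detachments then give an uncrossing inequality for all intersecting connected edge sets, and no structure theory of near-balanced graphs is needed.
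\end{abstract}

\section{Count Matroids}
Let $\Gamma$ be a group. A {\em $\Gamma$-labeled graph} $(G,\psi)$ consists of a finite directed graph $G=(V,E)$, possibly with loops and parallel edges, and a map $\psi:E\to\Gamma$. A walk $W$ may traverse an edge $e$ forwards, picking up $\psi(e)$, or backwards, picking up $\psi(e)^{-1}$. The ordered product of these elements is the {\em gain} $\psi(W)$. A graph or an edge set is {\em balanced} if all its cycles, or equivalently all its closed walks, have gain $1_\Gamma$. For $F\subseteq E$ we write $V(F)$ for the set of endvertices of its edges and $G_F$ for the graph $(V(F),F)$. Let ${\cal C}(G)$ be the family of nonempty $F$ for which $G_F$ is connected.

The inequalities $|F|\leq k|V(F)|-\ell$ define the {\em $(k,\ell)$-count matroid} of $G$ (see \cite{Frank2011}), which is the graphic matroid when $k=\ell=1$. If in that case we allow one more edge in every unbalanced $F$, we obtain the frame matroid \cite{dowling,zaslavsky}. The rigidity of symmetric frameworks leads to finer counts, in which the allowance depends on the group of gains carried by $F$ (see, e.g., \cite{jkt,ls,t}).

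These counts are described as follows. A function $\alpha:2^\Gamma\to\mathbb{Z}$ is {\em polymatroidal} if, for all $S,T\subseteq\Gamma$ and $\gamma\in\Gamma$,
\begin{description}
\item[(c1)] $\alpha(\emptyset)=0$,
\item[(c2)] $\alpha(S\cup T)+\alpha(S\cap T)\leq\alpha(S)+\alpha(T)$,
\item[(c3)] $\alpha(S)\leq\alpha(T)$ whenever $S\subseteq T$,
\item[(c4)] $\alpha(\gamma S\gamma^{-1})=\alpha(S)$,
\item[(c5)] $\alpha(\langle S\rangle)=\alpha(S)$, where $\langle S\rangle$ is the subgroup generated by $S$.
\end{description}
It is {\em normalized} if in addition
\begin{description}
\item[(c6)] $\alpha(\{g\})=0$ holds exactly for $g=1_\Gamma$.
\end{description}
In a connected $\Gamma$-labeled graph $H$, the gains of the closed walks at a vertex $r$ form a subgroup $\langle H\rangle_r$. Changing $r$ conjugates this subgroup, so $\tilde\alpha(H)=\alpha(\langle H\rangle_r)$ does not depend on $r$. We put $\tilde\alpha(F)=\tilde\alpha(G_F)$ for $F\in{\cal C}(G)$. Given $f:{\cal C}(G)\to\mathbb{Z}$, a set $I\subseteq E$ is {\em $f$-sparse} if $|F|\leq f(F)$ for every $F\in{\cal C}(G)$ contained in $I$.

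Tanigawa settled the case $\ell=k$.
\begin{theorem}[Tanigawa~\cite{t}]\label{thm:tan}
If $\alpha:2^\Gamma\to\{0,\dots,k\}$ is polymatroidal and $f(F)=k|V(F)|-k+\tilde\alpha(F)$, then the $f$-sparse sets are the independent sets of a matroid on $E$.
\end{theorem}

For $\ell>k$ the count $k|V(F)|-\ell+\tilde\alpha(F)$ need not define a matroid, as Cs.~Kir\'aly observed (see \cite[Example~3]{it}). Ikeshita and Tanigawa \cite{it} found the following remedy. A {\em split} at a vertex $v$ replaces $v$ by two vertices $v_1$ and $v_2$. Each non-loop edge at $v$ is attached to one of them, each balanced loop at $v$ is attached to $v_1$, and each unbalanced loop at $v$ becomes an edge between $v_1$ and $v_2$, directed either way. All labels are kept. An unbalanced $F\in{\cal C}(G)$ is {\em near-balanced} if some split makes it balanced. For $F\in{\cal C}(G)$ put
\begin{equation}\label{eq:f}
f_\alpha(F)=k|V(F)|-\ell+
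\begin{cases}
\min\{\tilde\alpha(F),k\} & \text{if $F$ is near-balanced,}\\
\tilde\alpha(F) & \text{otherwise.}
\end{cases}
\end{equation}
Their result is easiest to state for $\ell\leq k+1$.

\begin{theorem}[Ikeshita and Tanigawa~\cite{it}]\label{thm:small}
Let $k\geq1$ and $0\leq\ell\leq k+1$ be integers. Suppose that $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ is normalized polymatroidal and is at most $k$ on each subgroup of order two. Then the $f_\alpha$-sparse sets are the independent sets of a matroid on $E$.
\end{theorem}

In this paper we give a short, self-contained proof of their general theorem for $\ell\leq 2k-1$, stated below as Theorem~\ref{thm:main}. Section~\ref{sec:ex} illustrates the idea. Section~\ref{sec:det} expresses $f_\alpha$ as a minimum in which near-balancedness no longer appears, and Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:sub} records a by-product on submodularity.

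\section{Examples of Counts}\label{sec:ex}
In both examples $k=2$, $\ell=3$, the group $\Gamma$ is infinite cyclic with generator $g$, and $\alpha(S)$ is $0$ or $3$ according as $\langle S\rangle$ is trivial or not. The graph has two vertices $u$ and $v$, edges $e_1$ and $e_2$ from $u$ to $v$ labeled $1_\Gamma$ and $g$, and loops $a$ at $u$ and $b$ at $v$, both labeled $g$.

\medskip
\noindent{\it Example 1.}
The set $X=\{e_1,e_2,a\}$ is near-balanced, since a split at $u$ turns it into a balanced triangle. The cap in (\ref{eq:f}) lowers its count from $4$ to $3$, which is the ordinary count $2\cdot3-3$ of that triangle. Thus the cap $k$ is the price of one more vertex.

\medskip
\noindent{\it Example 2.}
Likewise, a split at $v$ turns $Y=\{e_1,e_2,b\}$ into a balanced triangle. The set $X\cap Y$ is near-balanced and $X\cup Y$ is not, so the submodular inequality fails:
\[
f_\alpha(X)+f_\alpha(Y)=3+3<4+3=f_\alpha(X\cup Y)+f_\alpha(X\cap Y).
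\]
However, applying both splits to $X\cap Y$ leaves two disjoint edges, each of count $1$. If we count these separately, we recover $3+3\geq4+1+1$. Lemma~\ref{lem:uncross} shows that this repair always works.

\section{Near-balancedness and Detachments}\label{sec:det}
From now on $k\geq1$ and $0\leq\ell\leq2k-1$ are integers, and $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ is a normalized polymatroidal function satisfying the {\em smoothness condition} of \cite{it}: for all nonempty $S\subseteq\Gamma$ and all $g\in\Gamma$,
\begin{equation}\label{eq:smooth}
\alpha(S\cup\{g\})-\alpha(S)>k\quad\Longrightarrow\quad S=\{1_\Gamma\}\text{ and }g^2\neq1_\Gamma .
\end{equation}

Every edge, even a loop, has two distinct {\em half-edges}, one at its tail and one at its head. We identify a vertex of $G_F$ with the set of half-edges of $F$ at that vertex. A {\em detachment} of $F$ (cf.~Nash-Williams \cite{nw}) is a graph with edge set $F$, with the same labels, whose vertices are the classes of a refinement of this partition of the half-edges. In other words, we may divide each vertex of $G_F$ into any number of vertices. For a connected detachment $H$ of a nonempty edge set, we have $E(H)\in{\cal C}(G)$, and we put
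\[
\delta(H)=\ell-\tilde\alpha(H),\qquad \varphi(H)=k|V(H)|-\delta(H).
\]
So $\varphi$ is the count without the cap.

For detachments $H$ and $H'$ of possibly different edge sets, write $H\preceq H'$ if every vertex of $H$ is a subset of a vertex of $H'$. A walk in $H$ is then a walk in $H'$ with the same gain, and closed walks stay closed. Hence, for connected $H$ and $H'$, (c3) gives
\begin{equation}\label{eq:mono}
H\preceq H'\quad\Longrightarrow\quad\delta(H)\geq\delta(H')\geq0 .
\end{equation}

We bound groups of gains by the following standard test.
\begin{proposition}\label{prop:pot}
Let $H$ be a connected $\Gamma$-labeled graph, $r\in V(H)$, and $\Lambda$ a subgroup of $\Gamma$. Then $\langle H\rangle_r\subseteq\Lambda$ if and only if there is a map $\pi$ from $V(H)$ to the right cosets of $\Lambda$ such that $\pi(r)=\Lambda$ and $\pi(w)=\pi(u)\psi(e)$ for each edge $e$ from $u$ to $w$. Such a map satisfies $\pi(u)=\Lambda\psi(W)$ for every walk $W$ from $r$ to $u$.
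\end{proposition}
\begin{proof}
The last assertion follows by induction along $W$, and for closed $W$ it gives $\psi(W)\in\Lambda$. Conversely, if $\langle H\rangle_r\subseteq\Lambda$, then any two walks $W,W'$ from $r$ to $u$ satisfy $\psi(W)\psi(W')^{-1}\in\Lambda$. So $\pi(u)=\Lambda\psi(W)$ is well defined, and it has the required properties.
\end{proof}
We call $\pi$ a {\em $\Lambda$-potential} rooted at $r$.

The next proposition is the only place in the proof where near-balancedness and (\ref{eq:smooth}) are used.
\begin{proposition}\label{prop:min}
Let $F\in{\cal C}(G)$.
\begin{description}
\item[(i)] Suppose that a connected detachment $H$ of $F$ satisfies $\varphi(H)<\varphi(G_F)$. Then $\ell>k$, $H$ is balanced, and $H$ arises from $G_F$ by dividing a single vertex into two. Moreover, the common gain $g$ of the walks in $H$ from the first of these two vertices to the second satisfies $g^2\neq1_\Gamma$.
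\item[(ii)] $f_\alpha(F)=\min\{\varphi(H): H\text{ is a connected detachment of }F\}$.
\end{description}
\end{proposition}
\begin{proof}
(i) Let $s=|V(H)|-|V(F)|$, which is positive since $H\neq G_F$. By assumption,
\[
ks<\tilde\alpha(F)-\tilde\alpha(H)\leq\ell<2k .
\]
Hence $s=1$ and $\ell>k$. Let $v$ be divided into $v_1$ and $v_2$, let $g$ be the gain of a walk from $v_1$ to $v_2$ in $H$, and put $S=\langle H\rangle_{v_1}$ and $\Lambda=\langle S\cup\{g\}\rangle$. The $\Lambda$-potential of $H$ rooted at $v_1$ has value $\Lambda g=\Lambda$ at $v_2$, so it defines a $\Lambda$-potential of $G_F$ rooted at $v$. Therefore
\[
\alpha(S\cup\{g\})=\alpha(\Lambda)\geq\tilde\alpha(F)>\alpha(S)+k,
\]
and (\ref{eq:smooth}) gives $S=\{1_\Gamma\}$ and $g^2\neq1_\Gamma$.

(ii) Both sides are at most $\varphi(G_F)$. It suffices to show that a value below $\varphi(G_F)$ is taken by $\varphi$ on a connected detachment of $F$ if and only if it equals $f_\alpha(F)$.

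Suppose that $\varphi(H)<\varphi(G_F)$, and keep the notation of (i). Then $\tilde\alpha(F)>k$, so $F$ is unbalanced. Since $H$ is balanced and $g\neq1_\Gamma$, a loop of $F$ at $v$ joins $v_1$ and $v_2$ in $H$ exactly when it is unbalanced. Thus $H$ is the result of a split once any balanced loops at $v_2$ are moved to $v_1$. So $F$ is near-balanced, and $f_\alpha(F)=k|V(F)|-\ell+k=\varphi(H)$.

Conversely, suppose that $f_\alpha(F)<\varphi(G_F)$. Then $F$ is near-balanced and $\tilde\alpha(F)>k$. Let $H$ be the balanced detachment of $F$ given by a split. An unbalanced cycle of $G_F$ cannot remain a cycle in $H$, so it becomes a path between the two new vertices. Hence $H$ is connected with $|V(F)|+1$ vertices, and $\varphi(H)=k|V(F)|+k-\ell=f_\alpha(F)$.
\end{proof}

\section{Main Theorem}\label{sec:main}
Here is the theorem in full generality.
\begin{theorem}[Ikeshita and Tanigawa~{\cite[Theorem~4.1]{it}}]\label{thm:main}
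Let $k\geq1$ and $0\leq\ell\leq2k-1$ be integers, and suppose that $\alpha:2^\Gamma\to\{0,\dots,\ell\}$ is normalized polymatroidal and satisfies (\ref{eq:smooth}). Then, in every $\Gamma$-labeled graph $(G,\psi)$, the $f_\alpha$-sparse sets are the independent sets of a matroid on $E$.
\end{theorem}
This contains Theorem~\ref{thm:small}. Indeed, under the hypotheses of that theorem, $\alpha(S\cup\{g\})-\alpha(S)>k$ forces $\alpha(S)=0$. Thus $S=\{1_\Gamma\}$ and $\alpha(\langle g\rangle)>k$, so $g$ has order neither one nor two.

Let us compare our argument with the earlier ones. The proof in \cite{it}, modeled on a special case in \cite{jkt}, first shows that a sufficiently dense near-balanced set with $\tilde\alpha>k$ has an essentially unique balanced split. From this it derives a submodular inequality under density, sparsity and connectivity hypotheses, and then separate lemmas for uniting tight sets and for adding an edge. Union lemmas for near-balanced graphs with tightness hypotheses also appear in \cite{ls}. We know of no other proof of Theorem~\ref{thm:main}.

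We replace these steps by one inequality, Lemma~\ref{lem:uncross}. It works with arbitrary minimizers in Proposition~\ref{prop:min}, so uniqueness never comes up. Several ingredients have precedents. The effect of identifying two vertices, which underlies Proposition~\ref{prop:min}, is estimated within the proof of \cite[Lemma~4.7]{it}. Our meet and join are the pullback and pushout of graphs, as used by Stallings \cite{stallings} to study subgroups. Case~1 below is the easy half of van Kampen's theorem, and corresponds to the computation opening the proof of \cite[Lemma~4.6]{it}. The final step is the usual argument with maximal tight sets, which goes back to Edmonds \cite{e70} and is also used in \cite{it,jkt}.

\subsection{Two inequalities for $f_\alpha$}
A {\em connected partition} of an edge set is a partition of it into members of ${\cal C}(G)$. We show that $f_\alpha$ is monotone and intersecting submodular up to passing to connected partitions.

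\begin{lemma}\label{lem:subset}
If $\emptyset\neq A\subseteq F\in{\cal C}(G)$, then $A$ has a connected partition $\{A_1,\dots,A_t\}$ with $\sum_i f_\alpha(A_i)\leq f_\alpha(F)$.
\end{lemma}
\begin{proof}
Take a connected detachment $H$ of $F$ with $\varphi(H)=f_\alpha(F)$. Delete the edges outside $A$ and the resulting isolated vertices, and let $H_1,\dots,H_t$ be the components of what remains. Then $H_i\preceq H$, so Proposition~\ref{prop:min}(ii) and (\ref{eq:mono}) give
\[
\sum_i f_\alpha(E(H_i))\leq\sum_i\varphi(H_i)\leq k|V(H)|-t\,\delta(H)\leq\varphi(H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uncross}
If $X,Y\in{\cal C}(G)$ and $X\cap Y\neq\emptyset$, then $X\cap Y$ has a connected partition $\{Z_1,\dots,Z_t\}$ with
\[
f_\alpha(X\cup Y)+\sum_i f_\alpha(Z_i)\leq f_\alpha(X)+f_\alpha(Y).
\]
\end{lemma}
\begin{proof}
Take connected detachments $P$ of $X$ and $Q$ of $Y$ with $\varphi(P)=f_\alpha(X)$ and $\varphi(Q)=f_\alpha(Y)$. We choose $P=G_X$ if possible, and likewise $Q=G_Y$. Thus Proposition~\ref{prop:min}(i) applies to either one whenever it divides a vertex.

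Let $B$ be the simple bipartite graph on the disjoint union of $V(P)$ and $V(Q)$ in which $p$ and $q$ are adjacent when they share a half-edge. All half-edges occurring in one component of $B$ lie at the same vertex of $G$. We can therefore define two detachments:
\begin{itemize}
\item the {\em meet} $M$, a detachment of $X\cap Y$, has a vertex $p\cap q$ for each edge $pq$ of $B$;
\item the {\em join} $J$, a detachment of $X\cup Y$, has a vertex for each component of $B$, namely the union of the sets in that component.
\end{itemize}
We have $M\preceq P\preceq J$ and $M\preceq Q\preceq J$. The join is connected, because $P$ and $Q$ are connected and share an edge. Let $M_1,\dots,M_t$ be the components of $M$, and put $Z_i=E(M_i)$. By Proposition~\ref{prop:min}(ii), it suffices to prove $\varphi(J)+\sum_i\varphi(M_i)\leq\varphi(P)+\varphi(Q)$. The cycle rank of $B$ (edges minus vertices plus components) is
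\[
\rho=|V(M)|-|V(P)|-|V(Q)|+|V(J)|,
\]
so the required inequality reads
\begin{equation}\label{eq:goal}
\delta(J)+\sum_{i=1}^t\delta(M_i)\geq\delta(P)+\delta(Q)+k\rho .
\end{equation}

\medskip
\noindent(Case 1) $\rho=0$ and $t=1$.
Fix a vertex $m=p\cap q$ of $M$, and put $S=\langle P\rangle_p$, $T=\langle Q\rangle_q$ and $\Lambda=\langle S\cup T\rangle$. Let $\pi_P$ and $\pi_Q$ be the $\Lambda$-potentials of $P$ and $Q$ rooted at $p$ and $q$. For each edge $p'q'$ of $B$ there is a walk $W$ in $M$ from $m$ to $p'\cap q'$, and so $\pi_P(p')=\Lambda\psi(W)=\pi_Q(q')$. The two potentials thus assign a single coset to each component of $B$. Since every edge of $J$ lies in $P$ or $Q$, this is a $\Lambda$-potential of $J$, and hence $\tilde\alpha(J)\leq\alpha(\Lambda)=\alpha(S\cup T)$. Also $\langle M\rangle_m\subseteq S\cap T$. By (c3) and (c2),
\[
\tilde\alpha(J)+\tilde\alpha(M)\leq\alpha(S\cup T)+\alpha(S\cap T)\leq\tilde\alpha(P)+\tilde\alpha(Q),
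\]
which is (\ref{eq:goal}).

\medskip
\noindent(Case 2) $\rho=0$ and $t\geq2$.
By (\ref{eq:mono}) we have $\delta(M_1)\geq\delta(P)$ and $\delta(M_2)\geq\delta(Q)$, and the other terms on the left of (\ref{eq:goal}) are nonnegative.

\medskip
\noindent(Case 3) $\rho>0$.
A cycle of $B$ uses at least two vertices on each side, so $P$ and $Q$ divide the same vertex of $G$. By Proposition~\ref{prop:min}(i), they divide it into $p_1,p_2$ and $q_1,q_2$ respectively, and divide nothing else. Hence $p_1q_1p_2q_2$ is the only cycle of $B$, and $\rho=1$. The same proposition shows that $\ell>k$, that $P$ and $Q$ are balanced, and that $g^2\neq1_\Gamma\neq h^2$, where $g$ is the gain from $p_1$ to $p_2$ in $P$ and $h$ is the gain from $q_1$ to $q_2$ in $Q$.

Consider the four vertices $m_{ij}=p_i\cap q_j$ of $M$. If $M$ has a walk from $m_{ij}$ to $m_{i'j'}$, then computing its gain in $P$ and in $Q$ gives
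\[
g^{i'-i}=h^{j'-j}.
\]
As $g,h\neq1_\Gamma$, only two of the six pairs can be joined by a walk: $\{m_{11},m_{22}\}$, which requires $g=h$, and $\{m_{12},m_{21}\}$, which requires $g=h^{-1}$. As $g^2\neq1_\Gamma$, at most one of them is joined. Therefore $t\geq3$. Every $M_i$ is balanced, so the left side of (\ref{eq:goal}) is at least $3\ell$, while the right side is $2\ell+k<3\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The empty set is $f_\alpha$-sparse, and so is every subset of an $f_\alpha$-sparse set. It remains to show that the maximal $f_\alpha$-sparse subsets of any $E'\subseteq E$ have the same size. We do so by computing this size, which also yields the rank formula. Write $f_\alpha^+=\max\{f_\alpha,0\}$.

\begin{theorem}\label{thm:rank}
Under the hypotheses of Theorem~\ref{thm:main}, every maximal $f_\alpha$-sparse subset $I$ of a set $E'\subseteq E$ satisfies
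\[
|I|=\min\Big\{|E_0|+\sum_{i=1}^t f^+_\alpha(E_i)\Big\},
\]
where $E_0$ ranges over the subsets of $E'$ and $\{E_1,\dots,E_t\}$ over the connected partitions of $E'\setminus E_0$.
\end{theorem}
\begin{proof}
If an $f_\alpha$-sparse set $I'$ meets $F\in{\cal C}(G)$, then Lemma~\ref{lem:subset} with $A=I'\cap F$ gives
\begin{equation}\label{eq:bound}
|I'\cap F|=\sum_i|A_i|\leq\sum_i f_\alpha(A_i)\leq f_\alpha(F).
\end{equation}
Hence $|I\cap F|\leq f_\alpha^+(F)$ for all $F\in{\cal C}(G)$, and $|I|$ is at most the minimum.

For the reverse inequality, let $L=\{e\in E':f_\alpha(\{e\})\leq0\}$, which is disjoint from $I$. Let ${\cal D}$ consist of the members of ${\cal C}(G)$ contained in $E'\setminus L$. Each $F\in{\cal D}$ contains an $f_\alpha$-sparse singleton, so $f_\alpha(F)\geq1$ by (\ref{eq:bound}). Thus $|I\cap F|\leq f_\alpha(F)$ for all $F\in{\cal D}$. Call $F\in{\cal D}$ {\em tight} if equality holds.

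Every $e\in E'\setminus(I\cup L)$ lies in a tight set. Indeed, by maximality $I\cup\{e\}$ contains some $F\in{\cal D}$ with $|F|>f_\alpha(F)$. Then $e\in F$ and $|I\cap F|=|F|-1\geq f_\alpha(F)$.

If tight sets $X$ and $Y$ intersect, then $X\cup Y$ is tight, since Lemma~\ref{lem:uncross} gives
\[
f_\alpha(X\cup Y)\leq|I\cap X|+|I\cap Y|-\sum_i|I\cap Z_i|=|I\cap(X\cup Y)|.
\]
So the maximal tight sets are pairwise disjoint. Let $E_1,\dots,E_t$ be these sets together with the singletons of $L$, and let $E_0$ be the rest of $E'$. Then $E_0\subseteq I$, and $f_\alpha^+(E_i)=|I\cap E_i|$ for $i\geq1$. Summing gives $|E_0|+\sum_i f_\alpha^+(E_i)=|I|$.
\end{proof}

This proves Theorem~\ref{thm:main}. The rank formula is that of \cite[Theorem~4.10]{it}, with $f_\alpha^+$ in place of $f_\alpha$. The two functions can differ only on sets of loops at one vertex. The positive part is needed there, since a balanced loop has count $k-\ell$, which may be negative.

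\section{Recovering Submodularity}\label{sec:sub}
Theorem~\ref{thm:tan} was proved in \cite{t} by summing the count over connected components, which gives a monotone submodular function. This fails for $\ell>k$, and \cite{it} leaves open whether Theorem~\ref{thm:main} fits into the theory of submodular functions. Our two lemmas show that it does if one minimizes over all connected partitions, as in the Dilworth truncation. For $A\subseteq E$ put
\[
\check f_\alpha(A)=\min\Big\{\sum_i f_\alpha(A_i):\{A_1,\dots,A_t\}\text{ is a connected partition of }A\Big\},
\]
with $\check f_\alpha(\emptyset)=0$. By definition, $I$ is $f_\alpha$-sparse if and only if $|A|\leq\check f_\alpha(A)$ for all $A\subseteq I$. After deleting the edges that lie in no $f_\alpha$-sparse set, we have $f_\alpha\geq0$ by (\ref{eq:bound}).

\begin{proposition}
If $f_\alpha\geq0$, then $\check f_\alpha$ is monotone and submodular on $2^E$.
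\end{proposition}
\begin{proof}
Let $A\subseteq A'$. Applying Lemma~\ref{lem:subset} to each part of an optimal partition of $A'$ that meets $A$, and discarding the other parts, gives $\check f_\alpha(A)\leq\check f_\alpha(A')$.

Now let $A,A'\subseteq E$ be arbitrary, and let ${\cal F}$ be the multiset of the parts of optimal partitions of $A$ and of $A'$. While two members $X,Y$ intersect and neither contains the other, replace them by the sets $X\cup Y,Z_1,\dots,Z_t$ of Lemma~\ref{lem:uncross}. This preserves the number of members containing each edge and does not increase $\sum_{F\in{\cal F}}f_\alpha(F)$. The process stops, since the bounded integer $\sum_{F\in{\cal F}}3^{|F|}$ increases at each step. At the end the maximal members, taken once each, partition $A\cup A'$, and the remaining members partition $A\cap A'$. Hence $\check f_\alpha(A\cup A')+\check f_\alpha(A\cap A')\leq\check f_\alpha(A)+\check f_\alpha(A')$.
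\end{proof}

The matroid of Theorem~\ref{thm:main} is therefore the one induced by $\check f_\alpha$ in the sense of Edmonds \cite{e70}.

\end{document}
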